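\documentclass{amsart}
\usepackage[a4paper,margin=3.3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\G}{\mathbb G}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\O}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ov}{\overline}

\title[Chevalley's theorem for meromorphic rigid groups]{Chevalley's structure theorem for\\ meromorphic rigid analytic groups}
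\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a connected rigid analytic group whose group law is meromorphic at infinity is an extension of an abeloid variety by a linear algebraic group. The same holds for every connected group that is constructible in a proper rigid space. This is the non-archimedean counterpart of theorems of Fujiki and of Pillay--Scanlon. It holds in every characteristic and needs no assumption on formal models.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field, complete for a non-trivial non-archimedean absolute value. By the theorem of Barsotti and Chevalley, a connected algebraic group over $K$ is an extension of an abelian variety by a linear group. In rigid geometry, the role of abelian varieties is played by abeloid varieties, the connected smooth proper rigid groups. The structure theorem does not carry over to all connected rigid groups, as the additive unit disc shows. One has to control the group at infinity.

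The natural condition is that the group should be defined within the Zariski geometry of proper rigid spaces. By a \emph{constructible group} we mean a Zariski-constructible subset of a proper rigid space, with a group law whose graph is Zariski-constructible. The proper space need not be algebraic, and may have no non-constant meromorphic functions.

\begin{Question}\label{q:main}
Is every connected constructible group an extension of an abeloid variety by a linear algebraic group?
\end{Question}

The problem has a geometric part and a formal part. Call a rigid group \emph{meromorphic} if it is glued from finitely many Zariski-open subsets of proper spaces, in such a way that the gluing maps and the group law have constructible graphs (Definition~\ref{d:mero}).

\begin{Question}\label{q:mero}
Does the structure theorem hold for meromorphic rigid groups?
\end{Question}

\begin{Question}\label{q:weil}
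Does every connected constructible group come from a meromorphic one?
\end{Question}

We show that the answer to all three questions is yes.

\subsection{Previous results}
We know of no earlier treatment of these questions in rigid geometry. The closest results are the following.

\subsubsection{Algebraic groups}
The classical theorem is due to Barsotti and Chevalley \cite{Bar,Che}. Rosenlicht \cite{Ros} gave a proof based on the action of a non-complete group on a divisor at infinity; see \cite{BSU} for a modern account.

\subsubsection{Complex Lie groups}
Meromorphic groups were introduced by Fujiki \cite{Fuj}, who proved a structure theorem under additional hypotheses. Pillay and Scanlon \cite{PS} then used model theory to show that every connected group interpretable in compact complex spaces is an extension of a complex torus by a linear algebraic group. Their result includes the answer to a question of Hrushovski.

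\subsubsection{Rigid groups}
L\"utkebohmert \cite{Lut,LutBook} proved the uniformisation theorem for proper rigid groups, and Fargues \cite{Far} classified analytic $p$-divisible groups. Over $p$-adic fields, Heuer--Werner--Zhang \cite[Theorem~5.8]{HWZ} showed that every rigid group has a maximal abeloid subgroup. What is needed for Question~\ref{q:mero} is instead an abeloid \emph{quotient}.

\subsection{The structure theorem}
Our main result is the following. Kernels are always given their reduced structure.

\begin{Theorem}[Theorem~\ref{t:main}]\label{t:intro}
Let $G$ be a connected meromorphic rigid group over $K$.
\begin{enumerate}
\item $G$ has a largest connected linear algebraic subgroup $L$, and $L$ is normal.
\item There are an abeloid variety $A$ and a surjective meromorphic homomorphism $G\to A$ with kernel $L$.
\item We have $G=L\cdot Z^\circ$, where $Z^\circ$ is the identity component of the centre.
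\end{enumerate}
\end{Theorem}

It follows that $G$ is algebraic if and only if $A$ is, and that $G$ is either proper or contains $\G_a$ or $\G_m$ (Corollary~\ref{c:main}). The subgroup $L$ depends on the meromorphic structure, see \S\ref{s:example}.

\subsection{Proper homogeneous spaces}
The main step is the construction of a substitute for the flag variety.

\begin{Theorem}[Theorem~\ref{t:borel}]
Every connected meromorphic rigid group acts transitively and meromorphically on a smooth proper rigid space, with linear algebraic stabilisers.
\end{Theorem}

We follow Rosenlicht's strategy, but cannot use function fields, ample divisors or the general existence of quotients. We therefore use only those quotients that appear as orbits in a boundary divisor, and iterate the construction on these orbits. The stabilisers are then iterated extensions of linear groups. We show by Kiehl's finiteness theorem that such extensions are algebraic (Proposition~\ref{p:ext}). The proof uses neither resolution of singularities, nor Hodge theory, nor the representability of Picard or Hilbert functors.

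\subsection{Constructible groups}
Question~\ref{q:weil} is answered by adapting the group chunk theorem of Weil, van den Dries and Hrushovski \cite{Wei,vdD,Poi}. This gives:

\begin{Theorem}[Theorem~\ref{t:constr}]
Every constructible group has a constructible subgroup $G^\circ$ of finite index that fits into an exact sequence of constructible homomorphisms
\[1\to L\to G^\circ\to A\to 1,\]
where $L$ is a connected linear algebraic group and $A$ is an abeloid variety.
\end{Theorem}

In the language of model theory, this describes the groups that are definable in the structure formed by the proper rigid spaces and their Zariski-closed subsets. We do not treat groups in imaginary sorts.

\subsection*{Notations and conventions}
Rigid spaces are taken in the sense of Tate. They are reduced and separated unless stated otherwise, and ``point'' means $K$-point. The letter $q$ denotes a power of the characteristic of $K$, with $q=1$ in characteristic $0$. We write $F_q\colon X\to X^{(q)}$ for the relative Frobenius. We use the following standard facts.

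\begin{enumerate}
\item[(F1)] Proper morphisms preserve Zariski-closed sets and coherence of higher direct images, and they admit Stein factorisations. A proper morphism with finite fibres is finite \cite{Kie}, \cite[\S9.6.3]{BGR}.
\item[(F2)] Irreducible components, normalisations and blow-ups exist and behave as for varieties \cite{Con99,Con06}. A proper Zariski-closed subset of an irreducible space has smaller dimension and is nowhere dense for the metric topology. By Baire's theorem, countably many such subsets do not cover the space.
\item[(F3)] The local fibre dimension of a morphism is Zariski upper semicontinuous. For a surjection $X\to Y$ of irreducible proper spaces, its minimum is $\dim X-\dim Y$ \cite{Duc07}, \cite[\S\S1.4--1.5]{Duc18}.
\item[(F4)] Coherent sheaves and Zariski-closed subsets on a projective variety are algebraic \cite{Kop}.
\item[(F5)] If $X\to Y$ is surjective, $X$ is proper and $Y$ is separated, then $Y$ is proper. See \cite[Proposition~5.11]{HWZ}; the proof there rests on \cite{Tem} and does not use the characteristic.
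\end{enumerate}

\section{Meromorphic spaces and groups}

In this section we transfer some basic facts about varieties to our setting.

\subsection{Constructible sets}
The Zariski topology of a proper space is Noetherian. A subset is \emph{constructible} if it is a Boolean combination of Zariski-closed subsets. Its dimension is that of its closure.

\begin{Lemma}\label{l:chev}
Let $f\colon X\to Y$ be a morphism of proper spaces and let $S\subseteq X$ be constructible. Then $f(S)$ and the sets $Y_e=\{y\in f(S):\dim (S\cap f^{-1}(y))=e\}$ are constructible, and $\dim S=\max_e(e+\dim Y_e)$.
\end{Lemma}
\begin{proof}
By Noetherian induction, it suffices to show the following: if $f$ is a surjection of irreducible spaces and $S=X\setminus Z$ with $Z\subsetneq X$ closed, then over a dense open subset of $Y$ the fibres of $S$ are non-empty of dimension $e=\dim X-\dim Y$.

The locus where the local fibre dimension exceeds $e$ is closed. It is a union of fibre components of dimension $>e$, so by (F3) it does not dominate $Y$. Hence the general fibre of $f$ has pure dimension $e$. The same argument, applied to the components of $Z$, shows that the general fibre of $Z\to Y$ has dimension $<e$.
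\end{proof}

\begin{Definition}\label{d:mero}
\begin{enumerate}
\item A \emph{meromorphic space} is a rigid space $X$ with a finite Zariski-open cover by \emph{charts} $U_i$, and dense Zariski-open immersions $U_i\subseteq\ov U_i$ into proper spaces, such that the diagonal image of $U_i\cap U_j$ in $\ov U_i\times\ov U_j$ is constructible for all $i,j$.
\item A subset of $X$ is \emph{constructible} if its intersection with each $U_i$ is constructible in $\ov U_i$. A map is \emph{constructible} if its graph is. A \emph{meromorphic morphism} is a morphism of rigid spaces that is constructible.
\item A \emph{meromorphic group} is a group object in meromorphic spaces.
\end{enumerate}
\end{Definition}

From now on, a subset of a meromorphic space is called \emph{closed} or \emph{open} if it is constructible and Zariski-closed or Zariski-open, respectively. By (F2), a closed subset of a chart $U$ is the trace of a closed subset of $\ov U$. So this topology is Noetherian. The words irreducible, connected and general will refer to it. Open subsets, closed subsets and products of meromorphic spaces are meromorphic spaces, and Lemma~\ref{l:chev} extends to constructible maps between them.

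\begin{Example}\label{e:alg}
\begin{enumerate}
\item A proper space is a meromorphic space with a single chart. We call a meromorphic space \emph{proper} if it is isomorphic to one of these.
\item An algebraic variety is a meromorphic space. By (F4), its constructible subsets are the algebraic ones, and meromorphic morphisms between varieties are algebraic. We call a meromorphic group \emph{algebraic} or \emph{linear} if it is meromorphically isomorphic to an algebraic or a linear algebraic group.
\item An extension of an abeloid variety by $\G_m$ is the complement of two sections in a $\PP^1$-bundle. It is a meromorphic group for this compactification, because locally on the base its group law has the form $(s,t)\mapsto cst$ with $c$ a unit.
\end{enumerate}
\end{Example}

\subsection{Rational maps}
A constructible map on an irreducible space is called \emph{rational} if it is a morphism on some dense open subset.

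\begin{Lemma}\label{l:rat}
Let $f\colon X\to Y$ be a constructible map of meromorphic spaces, with $X$ irreducible.
\begin{enumerate}
\item The map $F_q\circ f$ is rational for some $q$.
\item Let $X=X_1\times X_2$. If $f(x_1,-)$ and $f(-,x_2)$ are rational for general $x_1$ and $x_2$, then $f$ is rational.
\item If $X$ is normal, $Y$ is proper and $f$ is rational, then there is a largest open subset $\dom f$ to which $f$ extends as a morphism from a dense open subset. Its complement has codimension $\ge2$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) We may replace $X$ and $Y$ by charts. Let $\Gamma\subseteq \ov X\times\ov Y$ be the component of the closure of the graph that dominates $\ov X$. Over a smooth dense open subset $X^0$, it agrees with the graph. There the projection is proper and bijective, hence finite.

Let $\Sp R\subseteq X^0$ be a connected affinoid with preimage $\Sp R'$. Then $R'$ is a domain. By bijectivity, the extension of fraction fields is purely inseparable. Its degree $q$ is the generic rank of $\pr_*\O_\Gamma$, which does not depend on $R$. Since $R$ is normal, we get $R'^q\subseteq R$. Hence $F_q\colon\Gamma\to\Gamma^{(q)}$ factors through $X^0$ over this open set.

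(2) Shrink $X^0$ so that, over $X^0$, the space $\Gamma$ is smooth and the differential of $\Gamma\to X$ has constant rank. It is then a Zariski-closed condition that the image of the differential contains $TX_1\oplus0$. The rational maps $f(-,x_2)$ give sections of $\Gamma\to X$ over dense open subsets of the general slices. So the condition holds on a dense subset, hence everywhere. The same is true for $0\oplus TX_2$. Thus $\Gamma\to X$ is finite, \'etale and bijective over $X^0$, and therefore an isomorphism there.

(3) Let $\Gamma\subseteq X\times Y$ be the closure of the graph over a dense open set on which $f$ is a morphism. It is proper over $X$. By Lemma~\ref{l:chev}, the closed set of points with infinite fibre has codimension $\ge2$. Over the complement, $\Gamma\to X$ is finite and generically an isomorphism, hence an isomorphism by normality. Conversely, over any open set to which $f$ extends, $\Gamma$ is the graph of the extension.
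\end{proof}

\subsection{Subgroups and homogeneous spaces}
Let $G$ be a meromorphic group. It is smooth, since it is reduced and translations are automorphisms. Its identity component $G^\circ$ is irreducible and has finite index. A \emph{homogeneous space} is an irreducible meromorphic space $O$ with a transitive action given by a meromorphic morphism $G\times O\to O$.

\begin{Lemma}\label{l:equiv}
Let $O$ be a homogeneous space. Let $Y$ be a meromorphic space on which the elements of $G$ act by meromorphic automorphisms, and let $f\colon O\to Y$ be constructible and equivariant. Then $F_q\circ f$ is a morphism for some $q$. If $O$ is proper and $Y$ is an affine variety, then $f$ is constant.
\end{Lemma}
\begin{proof}
By Lemma~\ref{l:rat}(1), some $F_q\circ f$ is a morphism on a dense open set. Finitely many translates of this set cover $O$. For the last claim, note that functions on an irreducible proper space are constant.
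\end{proof}

The next lemma is classical for algebraic groups \cite[\S\S1.3, 2.2]{Bor}. The same chain argument is used for images of proper rigid spaces in \cite[Lemma~5.13]{HWZ}.

\begin{Lemma}\label{l:gen}
Constructible subgroups of $G$ are closed. The subgroup generated by a family of connected closed subgroups is closed and connected, and is a product of finitely many members of the family.
\end{Lemma}
\begin{proof}
The closure $\ov H$ of a constructible subgroup $H$ is a subgroup. Any dense constructible subset $S\subseteq\ov H$ satisfies $S\cdot S=\ov H$, because $gS^{-1}$ meets $S$ for every $g\in\ov H$. Taking $S=H$ proves the first claim.

For the second, choose a finite product $S$ of members of the family whose closure has maximal dimension. This closure is irreducible. It is therefore stable under multiplication by every member, so it is the closure of the generated subgroup. As before, it equals $S\cdot S$.
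\end{proof}

\section{Criteria for algebraicity}

The aim of this section is to show that linear groups are stable under meromorphic extensions:

\begin{Proposition}\label{p:ext}
Let $\rho\colon P\to B$ be a meromorphic homomorphism from a meromorphic group to an algebraic group. If its kernel $N$ is linear, then $P$ is algebraic. If in addition $B$ is linear, then so is $P$.
\end{Proposition}

\subsection{Meromorphic functions}
We first reduce the problem to finding enough functions.

\begin{Lemma}\label{l:alg}
A meromorphic group $P$ is algebraic if some non-empty open subset admits a constructible map to a projective space with finite fibres.
\end{Lemma}
\begin{proof}
By Lemma~\ref{l:rat}(1), we may assume that the map is a morphism on an irreducible open subset $U$ of a chart. Replacing $\ov U$ by the closure of the graph, we obtain a generically finite morphism $\ov U\to\PP^M$. In its Stein factorisation $\ov U\to T\to\PP^M$, the space $T$ is a projective variety by (F4). The first map is an isomorphism over the dense open set where its fibres are finite.

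Thus a non-empty open subset of $P$ is meromorphically isomorphic to a variety. Finitely many of its translates cover $P$. The gluing maps and the group operations are algebraic by Example~\ref{e:alg}(2).
\end{proof}

\begin{Lemma}\label{l:poles}
Let $D$ be an effective Cartier divisor on a proper space $Z$, with complement $U$. A morphism $h\colon U\to\A^1$ is meromorphic if and only if it extends to a section of $\O_Z(mD)$ for some $m$.
\end{Lemma}
\begin{proof}
If $h$ extends, its graph is cut out in $U\times\PP^1$ by a section of $\O(mD)\boxtimes\O(1)$ on $Z\times\PP^1$. Conversely, let $h$ be meromorphic, and let $\pi\colon\Gamma\to Z$ be the closure of its graph in $Z\times\PP^1$. The poles of $h$ on $\Gamma$ lie in $\pi^{-1}(D)$. By the Nullstellensatz on a finite affinoid cover, $h$ is a section of $\pi^*\O(mD)$ for some $m$. The coherent sheaf $\pi_*\O_\Gamma/\O_Z$ is supported on $D$, so it is killed by a power of the ideal of $D$. Hence $h$ descends to $Z$ after increasing $m$.
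\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:ext}]
The second claim follows from the first, since an algebraic group that is an extension of linear groups is linear. To verify the criterion of Lemma~\ref{l:alg}, we may assume that $P$ is connected and $\rho$ is surjective.

Choose a dense open $B^0\subseteq B$ with an \'etale map $t\colon B^0\to\A^r$. Let $U\subseteq\rho^{-1}(B^0)$ be a dense open subset of a chart of $P$. By taking the closure of a graph and blowing up the boundary, we may assume that $t\circ\rho$ extends to a morphism
\[f=(f_1,\dots,f_r)\colon\ov U\to(\PP^1)^r\]
and that $\ov U\setminus U$ is the support of an effective Cartier divisor $D$. For $a\in\A^r$, write $\ov U_a$ and $U_a$ for the scheme-theoretic fibres.

\emph{Step 1: Choice of a fibre.} We claim that there is a point $a\in f(U)$ such that
\begin{equation}\label{eq:surj}
(f_*\O(mD))_a\to H^0(\ov U_a,\O(mD))\quad\text{is surjective for all }m\ge0.
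\end{equation}
We choose the coordinates of $a$ one at a time, working over $\A^r$. Given $a_1,\dots,a_{i-1}$, let $\mathcal F_m$ be the restriction of $\O(mD)$ to the subspace defined by $f_j=a_j$ for $j<i$.

On a finite affinoid cover, each of the coherent sheaves $\mathcal F_m$ and $R^1f_*\mathcal F_m$ has finitely many associated primes. So for all but countably many $a_i$, multiplication by $f_i-a_i$ is injective on all these sheaves. For such $a_i$, the long exact sequence shows that
\[f_*\mathcal F_m\to f_*\big(\mathcal F_m/(f_i-a_i)\big)\]
is surjective. The set $f(U)$ contains a dense open subset of $\A^r$, so by excluding finitely many further values at each stage we can ensure $a\in f(U)$. As $K$ is uncountable, the claim follows.

\emph{Step 2: Functions on the fibre.} The reduction of $U_a$ is a disjoint union of open subsets of finitely many cosets of $N$. Since $N$ is an affine variety, there are finitely many meromorphic morphisms $h_j\colon (U_a)_{\mathrm{red}}\to\A^1$ that separate points. Let $Z$ be the reduced closure of $U_a$ in $\ov U_a$. By Lemma~\ref{l:poles}, the $h_j$ extend to sections of $\O_Z(mD)$.

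Let $\mathcal J$ be the ideal of $Z$ in $\ov U_a$. On $U_a$, it agrees with the nilradical of $\O_{\ov U_a}$, which is a nilpotent ideal. In characteristic $0$, it is even zero on $U_a$, because the scheme-theoretic kernel of $\rho$ is smooth by Cartier's theorem. Hence in every characteristic there is a $q$ such that $\mathcal J^q$ is supported on $D$. So $\mathcal J^q$ is killed by the $k$-th power of the ideal of $D$ for some $k$.

Two local lifts of $h_j$ differ by a section of $\mathcal J(mD)$, so their $q$-th powers differ by a section of $\mathcal J^q(qmD)$. These powers therefore glue to a global section of $\O((qm+k)D)$ on $\ov U_a$.

\emph{Step 3: Extension to $U$.} By (F4), the sheaf $f_*\O((qm+k)D)$ becomes globally generated after twisting by a multiple of the ample divisor $(\PP^1)^r\setminus\A^r$. By \eqref{eq:surj} and Lemma~\ref{l:poles}, each $h_j^q$ thus extends to a meromorphic morphism $\tilde h_j\colon U\to\A^1$. The map $(f,(\tilde h_j)_j)$ from $U$ to affine space has a fibre that is a single point. By (F3), it has finite fibres on a dense open subset. Now apply Lemma~\ref{l:alg}.
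\end{proof}

\subsection{The linear part}

\begin{Proposition}\label{p:L}
Every meromorphic group $G$ has a largest connected closed linear subgroup $L$. It is normal.
\end{Proposition}
\begin{proof}
Let $L$ be generated by all connected closed linear subgroups. It is clearly normal. By Lemma~\ref{l:gen}, it is closed and connected, and is the image of a multiplication map $V=L_1\times\dots\times L_m\to G$ with all $L_i$ linear.

The fibres of this map define a constructible equivalence relation on the variety $V$. This relation is algebraic by (F4). By elimination of imaginaries for algebraically closed fields \cite[\S3.2]{Mar}, its classes are the fibres of a constructible map $V\to\A^M$. We obtain a constructible injection $L\to\A^M$, so $L$ is algebraic by Lemma~\ref{l:alg}. An algebraic group generated by connected linear subgroups is linear, by the classical structure theorem.
\end{proof}

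\section{Proper homogeneous spaces}

Throughout this section, $G$ is a connected meromorphic group. Our goal is:

\begin{Theorem}\label{t:borel}
There is a proper homogeneous space of $G$ with linear stabilisers.
\end{Theorem}

It follows by induction from the next statement, a version for homogeneous spaces of Rosenlicht's lemma on non-complete groups \cite{Ros}.

\begin{Proposition}\label{p:step}
Let $O$ be a homogeneous space that is not proper. Then there is a homogeneous space $O'$ with $\dim O'<\dim O$ which has the following property: the stabiliser $H'$ of some point of $O'$ admits a meromorphic homomorphism $H'\to\GL_N$ whose kernel acts trivially on $O$.
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{t:borel}]
Homogeneous spaces with linear stabilisers exist, for example $G$ itself. Let $O$ be one of minimal dimension. Suppose that it is not proper, and take $O'$ and $H'$ as in Proposition~\ref{p:step}. The kernel of $H'\to\GL_N$ is a closed subgroup of a stabiliser of $O$, so it is linear. By Proposition~\ref{p:ext}, the group $H'$ is linear. This contradicts minimality.
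\end{proof}

The rest of this section is devoted to the proof of Proposition~\ref{p:step}.

\subsection{Rational actions and jets}
Let $G$ act meromorphically on an irreducible meromorphic space $O$. A \emph{model} of $O$ is a normal irreducible proper space $W$ that shares a dense open subset $O^0$ with $O$, compatibly with the meromorphic structures. The action induces a rational map
\[\nu\colon G\times W\dashrightarrow W.\]
Its domain contains all $(g,w)$ such that $w$ and $gw$ lie in $O^0$. For $(g,w)\in\dom\nu$, we write $gw=\nu(g,w)$. Set
\[\Omega=\{(g,w)\in\dom\nu:(g^{-1},gw)\in\dom\nu\}.\]
This is an open subset of $G\times W$. The following observation goes back to Weil \cite{Wei}.

\begin{Lemma}\label{l:groupoid}
If $(g,w)$ and $(h,gw)$ lie in $\dom\nu$, then so does $(hg,w)$, and $(hg)w=h(gw)$. The same is true for $\Omega$. If $(g,w)\in\Omega$, then $(g^{-1},gw)\in\Omega$ and $g^{-1}(gw)=w$.
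\end{Lemma}
\begin{proof}
The map $(k,w')\mapsto\nu(kg^{-1},\nu(g,w'))$ is a morphism on an open neighbourhood of $(hg,w)$. It agrees with $\nu$ on the dense open set where $w'$, $gw'$ and $kw'$ lie in $O^0$. This proves the first claim, by maximality of $\dom\nu$. The other claims follow from it, since $\nu(1,-)$ is the identity wherever it is defined.
\end{proof}

\begin{Lemma}\label{l:jets}
Let $w\in W$, and let $H\subseteq G$ be a closed subgroup such that $(h,w)\in\dom\nu$ and $hw=w$ for all $h\in H$. Then there is a meromorphic homomorphism $H\to\GL_N$ whose kernel consists of the elements of $H$ that act trivially on $O$.
\end{Lemma}
\begin{proof}
Let $R=\O_{W,w}/\m_w^k$. By Lemma~\ref{l:groupoid}, the group $H$ acts analytically on the finite space $\Sp R$. This gives a homomorphism of rigid groups $\rho_k\colon H\to\GL(R)$, $h\mapsto(h^{-1})^*$.

We show that $h\mapsto h^*$ is constructible. Let $U\subseteq\ov U$ be a chart of $G$ and let $\ov H$ be the closure of $H\cap U$. Let $\Gamma\subseteq\ov U\times W\times W$ be the closure of the graph of $\nu$. The scheme-theoretic intersection of $\Gamma$ with $\ov H\times\Sp R\times\Sp R$ is defined by a coherent ideal
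\[\mathcal I\subseteq\O_{\ov H}\otimes_K R\otimes_K R.\]
For $h\in\ov H$, let $I_h$ be its image in $R\otimes R$. Consider the set of pairs $(h,[M])$, where $M$ is a non-zero $K$-linear endomorphism of $R$ up to scaling, such that
\[M(1)\in K\qquad\text{and}\qquad a\otimes b\mapsto a\,M(b)\ \text{ vanishes on } I_h.\]
Locally on $\ov H$ these are finitely many linear equations in $M$. So the set is Zariski-closed in the product of $\ov H$ with a projective space.

For $h\in H\cap U$, the ideal $I_h$ is the kernel of $a\otimes b\mapsto a\cdot h^*b$. It contains $h^*b\otimes1-1\otimes b$ for every $b$. The conditions therefore hold exactly when $[M]=[h^*]$. Since $h^*1=1$, the class $[h^*]$ determines $h^*$ algebraically. Hence $\rho_k$ is meromorphic.

The kernels of the $\rho_k$ form a descending chain of closed subgroups, which stabilises. An element $h$ of all of them acts trivially on the completed local ring at $w$. The closed locus where $\nu(h,-)$ is the identity then has dimension $\dim W$. Thus $h$ acts trivially on a dense open subset of $O$, and hence on $O$. The converse is clear.
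\end{proof}

\subsection{An invariant divisor at infinity}
Now let $O$ be a homogeneous space of dimension $n$ that is not proper. We first find a boundary, by the argument used for Chow's lemma.

\begin{Lemma}\label{l:chow}
There are a model $X$ of $O$ and an open subset $X'\subsetneq X$, whose complement has pure codimension one, such that $X\dashrightarrow O$ extends to a proper morphism $\pi\colon X'\to O$. This morphism does not extend to any larger open subset of $X$.
\end{Lemma}
\begin{proof}
Let $U_i$ be the charts of $O$, and let $X$ be the closure of the diagonal image of $\bigcap U_i$ in $\prod\ov U_i$. Put $X_i=\pr_i^{-1}(U_i)\subseteq X$ and $X'=\bigcup X_i$. Since $O$ is separated, the maps $X_i\to U_i$ glue to a surjection $\pi\colon X'\to O$.

A dense open immersion from a proper $T$-space to a separated $T$-space is surjective, because its image is closed. Applied to $X_i\subseteq\pi^{-1}(U_i)$ over $U_i$, this shows that $\pi$ is proper. We have $X'\ne X$, as otherwise $O$ would be proper by (F5) and Lemma~\ref{l:chev}. Now blow up $X\setminus X'$ and normalise. The same remark on open immersions, applied over $O$, proves the last claim.
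\end{proof}

\begin{Lemma}\label{l:divisor}
There are a model $W$ of $O$ and an irreducible closed subset $E\subseteq W$ of codimension one such that $\Omega$ meets $G\times E$, and $\nu$ maps $\Omega\cap(G\times E)$ into $E$.
\end{Lemma}
\begin{proof}
Take $X$ as in Lemma~\ref{l:chow}, and let $D$ be an irreducible component of $X\setminus X'$. For any model $X_k$ of $O$, the action induces a rational map $\mu_k\colon G\times X\dashrightarrow X_k$. By Lemma~\ref{l:rat}(3), its domain meets $G\times D$. Let $D_k\subseteq X_k$ be the closure of the image of $(G\times D)\cap\dom\mu_k$. We put $X_0=X$, and let $X_{k+1}$ be the normalised blow-up of $X_k$ along $D_k$.

\emph{Step 1: We have $D_k\ne X_k$.} Suppose that $\mu_0(g,x)\in X'$ for some $(g,x)\in\dom\mu_0$ with $x\in D$. Then $x'\mapsto g^{-1}\pi(\mu_0(g,x'))$ extends $\pi$ to a neighbourhood of $x$, contrary to Lemma~\ref{l:chow}. So $D_0\subseteq X\setminus X'$. Since $D_{k+1}$ maps into $D_k$, the claim follows for all $k$.

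\emph{Step 2: Some $D_k$ has codimension one.} This is an analytic form of Zariski's lemma on divisorial valuations, which we prove using differentials. By (F2), we can choose $y\in G\times D$ such that $G\times X$ and $G\times D$ are smooth at $y$, and such that for every $k$ the point $x_k=\mu_k(y)$ is defined and is a smooth point of $D_k$.

Let $R$ be the localisation of $\O_{G\times X,y}$ at the prime ideal of $G\times D$. It is a discrete valuation ring. Let
\[M_k\subseteq\Omega^1_{G\times X,y}\otimes R\]
be the $R$-submodule generated by the pullback of $\Omega^1_{X_k,x_k}$. The action $G\times O\to O$ is a smooth morphism, since it is isomorphic to the second projection. So each $M_k$ has rank $n$. The $M_k$ form an increasing chain in a finite $R$-module. Choose $k$ with $M_k=M_{k+1}$.

Let $I\subseteq\O_{X_k,x_k}$ be the ideal of $D_k$, and let $u_1,\dots,u_r\in\O_{X_k,x_k}$ lift local coordinates on $D_k$, where $r=\dim D_k$. Then $M_k$ is generated by the $du_i$ and the $dv$ for $v\in I$. The ideal $I\O_{X_{k+1},x_{k+1}}$ is generated by one element $s\in I$. For every $v\in I$, the function $v/s$ is regular at $x_{k+1}$, so that
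\[dv=(v/s)\,ds+s\,d(v/s)\in R\,ds+sM_{k+1}=R\,ds+sM_k.\]
The pullback of $s$ lies in the maximal ideal of $R$. By Nakayama's lemma, $M_k$ is generated by $du_1,\dots,du_r,ds$. Thus $n\le r+1$, and Step~1 gives $r=n-1$.

\emph{Step 3: Invariance.} Put $W=X_k$, $E=D_k$ and $\mu=\mu_k$. By Lemma~\ref{l:rat}(3), the domain of $\nu$ meets $G\times E$. The identity
\[\nu(h,\mu(g,x))=\mu(hg,x)\]
holds on a dense open subset of $G\times G\times X$, and hence wherever both sides are defined. Let $(h,g,x)$ be a general point of $G\times G\times D$. Then both $(h,\mu(g,x))$ and $(h^{-1},\mu(hg,x))$ are general points of $G\times E$, so they lie in $\dom\nu$. This shows that a general point of $G\times E$ lies in $\Omega$ and is sent to $E$. Since $E$ is closed, the lemma follows.
\end{proof}

\subsection{An orbit in the boundary}

\begin{proof}[Proof of Proposition~\ref{p:step}]
Take $W$ and $E$ as in Lemma~\ref{l:divisor}. Choose $w\in E$ such that the open set $G_w=\{g\in G:(g,w)\in\Omega\}$ is non-empty. Put
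\[H'=\{g\in G_w:gw=w\},\qquad S=\{gw:g\in G_w\}\subseteq E.\]
By Lemma~\ref{l:groupoid}, the set $H'$ is a subgroup, $G_w$ is stable under right multiplication by $H'$, and $g\mapsto gw$ induces a bijection $G_w/H'\to S$. The subgroup $H'$ is constructible, hence closed. Lemma~\ref{l:jets} provides the required representation of $H'$. It remains to make the set $O'=G/H'$ into a homogeneous space of dimension $<n$.

The set $S$ is irreducible and constructible, so it contains a dense open subset of the smooth locus of its closure $\ov S$. For $g\in G$, let $W_g=\{w':(g,w')\in\Omega\}$. Then $g$ defines an isomorphism $W_g\to W_{g^{-1}}$ that preserves $S$, and hence $\ov S$. Any two points of $S$ are related by such an isomorphism. So $S$ is smooth and open in $\ov S$.

Choose finitely many $g_i$ with $G=\bigcup g_iG_w$. We use the subsets $g_iG_w/H'\cong S$ as charts on $O'$. For $a\in G_w$ and $g\in G$, Lemma~\ref{l:groupoid} shows that
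\[ga\in G_w\iff (g,aw)\in\Omega.\]
Thus, from the $i$-th chart to the $j$-th, the action of $G$ is the map $(g,s)\mapsto\nu(g_j^{-1}gg_i,s)$, defined on the open set where $(g_j^{-1}gg_i,s)\in\Omega$. Taking $g=1$, we see that the charts glue to a smooth irreducible space. The action of $G$ on it is a constructible morphism.

Finally, we check that $O'$ is separated. The diagonal $\Delta\subseteq O'\times O'$ is constructible, so $\ov\Delta\setminus\Delta$ has dimension $<\dim O'$. This set is stable under the diagonal action of $G$. If it were non-empty, it would surject onto $O'$, which is impossible. Hence $\Delta$ is closed. So $O'$ is a homogeneous space, and $\dim O'=\dim S\le\dim E<n$.
\end{proof}

\section{The structure theorem}

We can now answer Question~\ref{q:mero}.

\begin{Theorem}\label{t:main}
Let $G$ be a connected meromorphic group with centre $Z$, and let $L$ be its largest connected closed linear subgroup, as in Proposition~\ref{p:L}. Then $G=L\cdot Z^\circ$, and there is a surjective meromorphic homomorphism from $G$ onto an abeloid variety $A$ with kernel $L$.
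\end{Theorem}

As in \cite{Ros}, and as in \cite[Lemma~2.9]{HWZ} for $p$-adic rigid groups, we reduce to the centre by linearising the conjugation action.

\subsection{Reduction to the centre}

\begin{Lemma}\label{l:centre}
The centre $Z$ is closed, and $G=L\cdot Z^\circ$.
\end{Lemma}
\begin{proof}
Apply Lemma~\ref{l:jets} to the conjugation action of $G$ on itself, with $w=1$ and with $W$ the normalised compactification of a chart containing $1$. We obtain a meromorphic homomorphism $c\colon G\to\GL_N$ with kernel $Z$. The quotient $B=c(G)/c(L)$ is a connected linear algebraic group.

By Theorem~\ref{t:borel}, there is a proper homogeneous space $O$ with a linear stabiliser $H$. Since $H^\circ\subseteq L$, the image $\Phi$ of $H$ in $B$ is finite. We get a constructible equivariant surjection from $O$ onto the affine variety $B/\Phi$. It is constant by Lemma~\ref{l:equiv}, so $B$ is trivial. Thus $G=L\cdot Z$. The closed subgroup $L\cdot Z^\circ$ therefore has finite index, and so it equals $G$.
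\end{proof}

\subsection{The abeloid quotient}

\begin{Lemma}\label{l:abeloid}
Let $Q$ be a proper homogeneous space of a connected commutative meromorphic group. Then any base point makes $Q$ into an abeloid variety for which the orbit map is a homomorphism.
\end{Lemma}
\begin{proof}
The base point identifies $Q$ with a quotient group. Its addition is constructible and its translations are morphisms. By Lemma~\ref{l:rat}(2), addition is a morphism on a dense open subset of $Q\times Q$, and by translation it is a morphism everywhere. The map $(x,y)\mapsto(x,x+y)$ is then proper, \'etale and bijective, hence an isomorphism. So inversion is a morphism as well.
\end{proof}

\begin{Lemma}\label{l:nohom}
A meromorphic homomorphism from a linear group to an abeloid variety has finite image.
\end{Lemma}
\begin{proof}
We may assume that the linear group $M$ is connected. The image is closed by Lemma~\ref{l:gen}, so it is a proper homogeneous space of $M$. It has a constructible equivariant bijection onto the quotient of $M$ by the kernel, which is an affine variety. Now apply Lemma~\ref{l:equiv}.
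\end{proof}

We need two more known facts about an abeloid variety $Q$. First, multiplication by any integer $m\ge1$ on $Q$ is surjective with finite kernel. This follows from L\"utkebohmert's uniformisation \cite{Lut}, \cite[Chapter~7]{LutBook}. Second, the quotient of $Q$ by a finite group of points is again an abeloid variety. Indeed, the quotient of a separated rigid space by a free action of a finite group exists and is separated \cite[Theorem~1.2.2]{CT}, and here it is proper by (F5).

\begin{proof}[Proof of Theorem~\ref{t:main}]
The first claim is Lemma~\ref{l:centre}. Applying Theorem~\ref{t:borel} and Lemma~\ref{l:abeloid} to $Z^\circ$, we find an abeloid variety $Q$ and a surjective meromorphic homomorphism $\beta\colon Z^\circ\to Q$ with linear kernel $H$. Let $m$ be the order of $H/H^\circ$. Since $H^\circ\subseteq L$, there is a homomorphism of abstract groups
\[\psi\colon Q\to G/L,\qquad\beta(z)\mapsto z^mL.\]

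This map is surjective. Indeed, let $Z_m\subseteq Z^\circ$ be the subgroup of $m$-th powers. Then $Z_m\cdot H=Z^\circ$, because $Q$ is divisible. So the closed subgroup $Z_m\cdot H^\circ$ has finite index in $Z^\circ$, and hence equals $Z^\circ$. It follows that $L\cdot Z_m=L\cdot Z^\circ=G$.

The kernel of $\psi$ is finite. Indeed, multiplication by $m$ maps it into $\beta(L\cap Z^\circ)$, which is finite by Lemma~\ref{l:nohom}.

Hence $\psi$ identifies $G/L$ with the abeloid variety $A_0=Q/\ker\psi$. The graph of the resulting homomorphism $G\to A_0$ is the image of
\[L\times Z^\circ\to G\times A_0,\qquad(l,z)\mapsto(lz^m,\beta(z)).\]
So this homomorphism is constructible. By Lemma~\ref{l:equiv}, its composition with some $F_q\colon A_0\to A_0^{(q)}$ is a morphism. Take $A=A_0^{(q)}$.
\end{proof}

\begin{Corollary}\label{c:main}
In the situation of Theorem~\ref{t:main}:
\begin{enumerate}
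\item $G$ is algebraic if and only if $A$ is an abelian variety.
\item Either $G$ is an abeloid variety, or it has a closed subgroup meromorphically isomorphic to $\G_a$ or $\G_m$.
\end{enumerate}
\end{Corollary}
\begin{proof}
(1) If $A$ is algebraic, then so is $G$ by Proposition~\ref{p:ext}. If $G$ is algebraic, then $A$ is in constructible bijection with the variety $G/L$, so it is algebraic by Lemma~\ref{l:alg}.

(2) If $L\ne1$, then $L$ contains $\G_a$ or $\G_m$. If $L=1$, then Lemma~\ref{l:equiv}, applied to the inverse of $G\to A$, gives a surjective morphism $A\to G^{(q)}$. By (F5), the space $G^{(q)}$ is proper, and hence so is $G$.
\end{proof}

\subsection{An example}\label{s:example}
The following example shows the role of the meromorphic structure. Let $0<|a|<1$, let $T=\G_m/a^\Z$ be the Tate curve, and put $G=\G_m\times T$.

For the algebraic structure on $G$ we have $L=\G_m\times1$. The analytic automorphism $(x,y)\mapsto(x,xy)$ of $G$ moves this subgroup. So $L$ is not determined by the underlying rigid group.

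We can also write $G\cong\G_m^2/(a,a)^\Z$. This exhibits $G$ as a Zariski-open subset of the Hopf surface $X=(\A^2\setminus0)/a^\Z$, and the action of $G$ extends to $X$. But $X$ contains no rational curve, because every map $\PP^1\to X$ lifts to $\A^2\setminus0$. By Corollary~\ref{c:main}(2), the group law is not meromorphic for this compactification. Thus an equivariant compactification need not define a meromorphic group.

\section{Constructible groups}

It remains to answer Questions~\ref{q:main} and~\ref{q:weil}. We call a constructible group of dimension $n$ \emph{connected} if its closure has exactly one irreducible component of dimension $n$.

\begin{Theorem}\label{t:constr}
Every constructible group has a connected constructible subgroup of finite index. Every connected constructible group is constructibly isomorphic to a connected meromorphic group. It is therefore an extension, by constructible homomorphisms, of an abeloid variety by a connected linear algebraic group.
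\end{Theorem}

The proof follows the one for algebraically closed fields \cite{vdD,Poi}. Since function fields are not available, we use degrees of finite maps in their place.

\begin{proof}
Let $G$ be a constructible group of dimension $n$. By Lemma~\ref{l:chev}, constructible bijections preserve dimension. So left and right translations permute the $n$-dimensional components of $G$, up to subsets of smaller dimension. The elements that act trivially on both sides form a constructible subgroup of finite index. If $V_1$ and $V_2$ are $n$-dimensional components of this subgroup, then a general product $v_1v_2$ is a general point of both, so $V_1=V_2$. This proves the first claim.

Now let $G$ be connected, and let $V$ be the $n$-dimensional component of its closure. We identify a dense open subset of $V$ with a subset of $G$. Let $\mathcal T$ be the group of maps $x\mapsto gx^{\pm1}h$ with $g,h\in G$.

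\emph{Step 1: Making the group law rational.} There is a single $q$ such that $F_q\circ\tau$ is rational on $V$ for all $\tau\in\mathcal T$. For general $(g,h)$, this follows from Lemma~\ref{l:rat}(1), applied to $(g,x,h)\mapsto gx^{\pm1}h$. Every element of $\mathcal T$ is a composition of two such maps, so it suffices to square $q$.

For a finite set $S\subseteq\mathcal T$ containing the identity, let $V_S\subseteq V^S$ be the $n$-dimensional component of the closure of the set of points $(\tau x)_{\tau\in S}$. The projection $V_S\to V$ is generically finite and bijective, and $F_q\colon V_S\to V_S^{(q)}$ factors through it on a dense open subset. Its degree is therefore at most $q^n$. Choose $S$ for which the degree is maximal.

For any $\sigma\in\mathcal T$, the projection $V_{S\cup S\sigma}\to V_S$ then has degree one, so it has a rational inverse. This means that $\sigma$ induces a rational self-map of $V_S$. After replacing $V$ by $V_S$, all translations and the inversion are rational. By Lemma~\ref{l:rat}(2), so is the multiplication.

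\emph{Step 2: Gluing.} Choose a smooth dense open $V^0\subseteq V$ that is identified with a subset of $G$, and a dense open $\Sigma\subseteq V^0\times V^0$ on which multiplication is a morphism to $V^0$. By Lemma~\ref{l:chev}, there is a dense open $U\subseteq V^0$ such that, for every $x\in U$, both $(a,x)$ and $(a,a^{-1}x)$ lie in $\Sigma$ for general $a$.

Suppose that $x$ and $gx$ lie in $U$. Choose $a$ general and put $b=ga^{-1}$. Then $(a,x)\in\Sigma$ and $(b,ax)=(b,b^{-1}gx)\in\Sigma$. So $x'\mapsto gx'=b(ax')$ is a morphism on an open neighbourhood of $x$. Hence $U\cap g^{-1}U$ is open, and translation by $g$ is a morphism on it.

For any non-empty constructible $Y\subseteq G$, Lemma~\ref{l:chev} shows that $\dim(Y\setminus gU)<\dim Y$ for general $g$. So finitely many translates of $U$ cover $G$. Using them as charts, we obtain a smooth irreducible space on which all left translations are automorphisms.

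Right translations are rational and commute with left translations, so they are automorphisms too. Multiplication and inversion are morphisms on dense open sets. Translating on both sides shows that they are morphisms everywhere. The diagonal is the preimage of $1$ under $(x,y)\mapsto x^{-1}y$, so the space is separated. Thus $G$ is a connected meromorphic group, and the last claim follows from Theorem~\ref{t:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar} I.~Barsotti, \emph{Un teorema di struttura per le variet\`a gruppali}, Atti Accad. Naz. Lincei Rend. \textbf{18} (1955), 43--50.

\bibitem{Bor} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem{BGR} S.~Bosch, U.~G\"untzer, R.~Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.

\bibitem{BSU} M.~Brion, P.~Samuel, V.~Uma, \emph{Lectures on the structure of algebraic groups and geometric applications}, Hindustan Book Agency, 2013.

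\bibitem{Che} C.~Chevalley, \emph{Une d\'emonstration d'un th\'eor\`eme sur les groupes alg\'ebriques}, J. Math. Pures Appl. \textbf{39} (1960), 307--317.

\bibitem{Con99} B.~Conrad, \emph{Irreducible components of rigid spaces}, Ann. Inst. Fourier \textbf{49} (1999), 473--541.

\bibitem{Con06} B.~Conrad, \emph{Relative ampleness in rigid geometry}, Ann. Inst. Fourier \textbf{56} (2006), 1049--1126.

\bibitem{CT} B.~Conrad, M.~Temkin, \emph{Non-Archimedean analytification of algebraic spaces}, J. Algebraic Geom. \textbf{18} (2009), 731--788.

\bibitem{vdD} L.~van den Dries, \emph{Weil's group chunk theorem: a topological setting}, Illinois J. Math. \textbf{34} (1990), 127--139.

\bibitem{Duc07} A.~Ducros, \emph{Variation de la dimension relative en g\'eom\'etrie analytique $p$-adique}, Compos. Math. \textbf{143} (2007), 1511--1532.

\bibitem{Duc18} A.~Ducros, \emph{Families of Berkovich spaces}, Ast\'erisque \textbf{400} (2018).

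\bibitem{Far} L.~Fargues, \emph{Groupes analytiques rigides $p$-divisibles}, Math. Ann. \textbf{374} (2019), 723--791.

\bibitem{Fuj} A.~Fujiki, \emph{On automorphism groups of compact K\"ahler manifolds}, Invent. Math. \textbf{44} (1978), 225--258.

\bibitem{HWZ} B.~Heuer, A.~Werner, M.~Zhang, \emph{$p$-adic Simpson correspondences for principal bundles in abelian settings}, arXiv preprint, 2023.

\bibitem{Kie} R.~Kiehl, \emph{Der Endlichkeitssatz f\"ur eigentliche Abbildungen in der nichtarchimedischen Funktionentheorie}, Invent. Math. \textbf{2} (1967), 191--214.

\bibitem{Kop} U.~K\"opf, \emph{\"Uber eigentliche Familien algebraischer Variet\"aten \"uber affinoiden R\"aumen}, Schr. Math. Inst. Univ. M\"unster (2) \textbf{7} (1974).

\bibitem{Lut} W.~L\"utkebohmert, \emph{The structure of proper rigid groups}, J. Reine Angew. Math. \textbf{468} (1995), 167--219.

\bibitem{LutBook} W.~L\"utkebohmert, \emph{Rigid geometry of curves and their Jacobians}, Springer, 2016.

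\bibitem{Mar} D.~Marker, \emph{Model theory: an introduction}, Springer, 2002.

\bibitem{PS} A.~Pillay, T.~Scanlon, \emph{Meromorphic groups}, Trans. Amer. Math. Soc. \textbf{355} (2003), 3843--3859.

\bibitem{Poi} B.~Poizat, \emph{Stable groups}, American Mathematical Society, 2001.

\bibitem{Ros} M.~Rosenlicht, \emph{Some basic theorems on algebraic groups}, Amer. J. Math. \textbf{78} (1956), 401--443.

\bibitem{Tem} M.~Temkin, \emph{On local properties of non-Archimedean analytic spaces}, Math. Ann. \textbf{318} (2000), 585--607.

\bibitem{Wei} A.~Weil, \emph{On algebraic groups of transformations}, Amer. J. Math. \textbf{77} (1955), 355--391.

\end{thebibliography}

\end{document}
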